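\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathfrak A}
\newcommand{\T}{\mathcal T}
\renewcommand{\vec}{\boldsymbol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{A Short Construction of Interacting KMS States\\ in Perturbative Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fredenhagen and Lindner showed that the massive scalar field with polynomial interaction has KMS states in infinite volume, to all orders of renormalized perturbation theory. We give a short proof. Its analytic part is a single bound on the graphs of the free theory, obtained by following the energy around the thermal circle and shifting the spatial momenta by constant imaginary vectors. This bound yields the KMS property of the free state, the cluster estimates at positive and zero temperature with their original rates, and the convergence of the interacting correlation functions at complex times. Positivity is read off from the lowest order. The time-slice axiom is not used.
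\end{abstract}
\tableofcontents

\section{Introduction}

Thermal equilibrium of an infinitely extended system is expressed by the KMS condition \cite{HHW}. For interacting quantum fields it is hard to satisfy this condition even perturbatively. A particle in a heat bath never stops interacting, and expansions around a free state in the remote past run into infrared divergences. The traditional methods are reviewed in \cite{LvW}. Steinmann \cite{Ste} determined the expansion of the thermal Wightman functions but left its existence open.

Fredenhagen and Lindner \cite{FL} solved the problem for the massive scalar field. Building on \cite{HW03}, they switch the interaction on during a finite time and obtain a regular interaction Hamiltonian. They apply Araki's perturbation theory \cite{Ara,BKR} to it, and then remove the spatial cutoff by a cluster estimate. The later extensions known to us \cite{DHP,BFP,Gal} follow this scheme and adapt their estimate.

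The estimate is the laborious step. In \cite{FL} the analyticity of the free correlation functions is proved first. The observables are then reordered cyclically, depending on their imaginary times, and an induction over the vertices gives decay in momentum space. The Bose factors are expanded in geometric series, each term is bounded by a contour integration around a pole and a branch cut, and the series are summed again.

In this paper we keep the Hamiltonian and the formula for the state from \cite{FL}, and replace these steps by one observation (Proposition~\ref{prop:graph}). Put the vertices of a graph on a circle of length $\beta$, and let every line carry positive energy around the circle in the same direction. If the energy flux has a large jump at some vertex, the kernel of that vertex is small. If it has none, a large energy must travel around the whole circle and is suppressed by a Boltzmann factor. A bounded imaginary shift of the momenta does not affect this alternative, and it produces the exponential decay. Playing the wave front set against Boltzmann factors is an idea of \cite{FL}, and the shift is the familiar device of Paley--Wiener and Combes--Thomas \cite{CT}. Our contribution is the flux argument, which treats all configurations of times at once.

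The algebraic part also becomes shorter. With a one-sided switching function, as in \cite{BDP}, the Hamiltonian is identified by one differentiation, and neither an explicit co-cycle nor the time-slice axiom \cite{CF} is needed. The KMS condition is manifest once the correlation functions are written along a closed polygon in complex time, in the manner of the contour formalism \cite{LvW}. Positivity follows from a remark on faithful functionals known in deformation quantization \cite{Wal}.

The result is Theorem~\ref{thm:main}, together with the cluster estimate of Theorem~\ref{thm:cluster}. No statement of \cite{FL} is used in the proofs. We deviate from \cite{FL} in one point of formulation. Their Definition~1 asks for correlation functions that are bounded in real time, although their final statement in Section~5.2 does not assert this. In infinite volume no state has this property in general (Appendix~\ref{app:growth}). We prove polynomial bounds instead.

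\section{Free and interacting observables}\label{sec:frame}

We first state the facts from the free theory and from causal perturbation theory that will be used.

Let $\phi$ be the free scalar field of mass $m>0$ on Minkowski space $\RR^4$, and write $px=p^0x^0-\vec p\cdot\vec x$. The algebra $\A$ consists of the finite sums of Wick monomials
\begin{equation}\label{eq:monomial}
\int T(x_1,\dots,x_\nu)\,\wick{\phi(x_1)\cdots\phi(x_\nu)}\,d^{4\nu}x,
\qquad \mathrm{WF}(T)\subset\{p_1^0+\dots+p_\nu^0=0\},
\end{equation}
where $T$ is a distribution of compact support. In \cite{FL} the whole four-momentum is required to vanish on $\mathrm{WF}(T)$. Our slightly larger algebra also contains fields smeared in time only.

These monomials are operators on a common invariant domain in Fock space, and they multiply according to Wick's theorem. The quasi-free vacuum and thermal states extend to states on $\A$. Products and states are sequentially continuous in the kernels for H\"ormander's topology \cite{BF,DF,HW01}, and derivatives and integrals over real parameters are taken in this topology. Contractions preserve the condition in \eqref{eq:monomial}, because the two-point function is invariant under time translations. Translations act by $\alpha_a(\phi(x))=\phi(x+a)$, and $\alpha_t=\alpha_{t,\vec 0}$.

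Fix finitely many Hermitian local Wick polynomials, the first of which is the interaction density $\mathcal H_I$. Test functions have one real component for each of them, and a scalar function is understood to couple to $\mathcal H_I$. Epstein--Glaser renormalization \cite{EG,BF,DF} provides time-ordered exponentials $S(f)\in\A[[\lambda]]$, in which each power of $f$ comes with a factor $-i\lambda$. They are unitary and translation covariant. The relative $S$-matrices $S_g(f)=S(g)^{-1}S(g+f)$ satisfy
\begin{equation}\label{eq:causal}
S_{g+f}(b)=S_g(b),\qquad S_{g+b}(f)=S_g(b)^{-1}S_g(f)S_g(b)
\end{equation}
whenever $\supp f$ does not meet the causal past $J_-(\supp b)$. Moreover, by the Wick expansion of retarded products, the coefficient of $\lambda^{j+1}$ in $i\frac{d}{ds}S_g(sb)|_{s=0}$ is a finite sum of terms
\begin{equation}\label{eq:retarded}
\int b(x)g(y_1)\cdots g(y_j)\,\varrho(y_1-x,\dots,y_j-x)\,\wick{P_0(x)P_1(y_1)\cdots P_j(y_j)}\,d^4x\,d^{4j}y .
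\end{equation}
Here the $P_i$ are monomials in $\phi$ and its derivatives, and $\varrho$ is a distribution supported in $J_-(0)^j$.

For a compact region $\mathcal O$, let $\A_I(\mathcal O)$ be the $*$-algebra generated by the maps
\[
S_I(f):g\mapsto S_g(f),\qquad \supp f\subset\mathcal O,
\]
where $g$ runs over the test functions equal to $1$ near $J_+(\mathcal O)\cap J_-(\mathcal O)$. Restriction of these maps embeds the algebra of a region into that of a larger one \cite{BF}. The union $\A_I$ is the algebra of interacting observables. Its dynamics is
\[
\alpha^I_t(S_I(f))=S_I(f_t),\qquad f_t(x)=f(x^0-t,\vec x).
\]
The derivatives of $S_I(f)$ with respect to $f$, which give the interacting fields, may be included among the generators without any change below.

Limits, bounds and analyticity always refer to each order in $\lambda$ separately. A formal series is positive if it is the absolute square of a formal series. A state is a normalized linear functional which is positive on all $A^*A$.

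\section{Hamiltonian form of the interacting dynamics}

Let $\chi$ be a smooth real function of time with $\chi=0$ on $(-\infty,-2\epsilon]$ and $\chi=1$ on $[-\epsilon,\infty)$. Put $S_\chi(f)=S_g(f)$, where $g$ is a test function which agrees with $\chi$ near $J_-(\supp f)$. By \eqref{eq:causal} the choice of $g$ is irrelevant. Let $\A_I^+\subset\A_I$ be generated by the $S_I(f)$ with $\supp f\subset\{x^0>-\epsilon\}$. Then
\[
\gamma:\A_I^+\to\A[[\lambda]],\qquad \gamma(S_I(f))=S_\chi(f),
\]
is a $*$-homomorphism, since on any finite set of generators it is the evaluation at a single $g$.

For a real test function $h$ on $\RR^3$ define
\begin{equation}\label{eq:K}
K=i\frac{d}{ds}S_\chi(sh\dot\chi)\Big|_{s=0}=\int h(\vec x)\,\alpha_{0,\vec x}(R)\,d^3\vec x ,
\end{equation}
where $R$ is given by \eqref{eq:retarded} with $g=\chi$ and $b(x)=\dot\chi(x^0)\delta(\vec x)$. The element $K$ is self-adjoint by unitarity. It is called $K_h'$ in \cite{FL}.

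We have $R\in\lambda\A[[\lambda]]$. Indeed, $\delta(\vec x)\varrho(y_1-x,\dots,y_j-x)$ is invariant under time translations, so the total energy vanishes on its wave front set. The smooth factor $\dot\chi(x^0)\prod_i\chi(y_i^0)$ makes its support compact. Both properties persist when the $P_i$ are written with derivatives of delta functions as kernels.

The equation $\partial_tU(s,t)=iU(s,t)\alpha_t(K)$ with $U(s,s)=1$ has the unique solution
\begin{equation}\label{eq:dyson}
U(s,t)=\sum_{k\ge0}\bigl(i(t-s)\bigr)^k\int_{0\le\sigma_1\le\dots\le\sigma_k\le1}
\alpha_{s+\sigma_1(t-s)}(K)\cdots\alpha_{s+\sigma_k(t-s)}(K)\,d^k\sigma .
\end{equation}
It is unitary, and by uniqueness $U(r,s)U(s,t)=U(r,t)$ and $\alpha_r(U(s,t))=U(s+r,t+r)$. Hence
\[
\tau^h_t(B)=U(0,t)\,\alpha_t(B)\,U(t,0)
\]
is a group of $*$-automorphisms of $\A[[\lambda]]$.

\begin{proposition}\label{prop:dyn}
Let $A\in\A_I^+$ and $t_0>0$. If $h=1$ on a sufficiently large ball, then $\tau^h_t(\gamma(A))=\gamma(\alpha_t^I(A))$ for $0\le t\le t_0$.
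\end{proposition}

\begin{proof}
It suffices to treat $A=S_I(f)$. Put $B(t)=\alpha_{-t}(S_\chi(f_t))=S_{\chi_{-t}}(f)$. Let $h=1$ near the spatial projection of the compact set $J_-(\supp f)\cap\{x^0\ge-2\epsilon-t_0\}$. For $t,t+s\in[0,t_0]$, the test function $b_s=h(\chi_{-t-s}-\chi_{-t})$ is supported in $\{x^0\le-\epsilon\}$, and $\chi_{-t}+b_s=\chi_{-t-s}$ near $J_-(\supp f)$. So \eqref{eq:causal} gives
\[
B(t+s)=S_{\chi_{-t}}(b_s)^{-1}\,B(t)\,S_{\chi_{-t}}(b_s).
\]
Since $\partial_sb_s|_{s=0}=(h\dot\chi)_{-t}$, we obtain $\dot B(t)=i[\alpha_{-t}(K),B(t)]$. Therefore $\tau^h_{-t}(S_\chi(f_t))=U(0,-t)B(t)U(-t,0)$ has derivative zero and equals $S_\chi(f)$.
\end{proof}

\section{Perturbation of KMS states: General arguments}

\subsection{Finite volume}

Let $0<\beta<\infty$ and
\[
\T_n=\{z\in\CC^n:\ \Im z_1\le\dots\le\Im z_n\le\Im z_1+\beta\}.
\]
A function on $\T_n$ is called \emph{regular} if it is continuous, and holomorphic in the interior.

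\begin{definition}\label{def:kms}
A state $\omega$ which is invariant under a dynamics $\alpha_t$ is a KMS state at inverse temperature $\beta$ if all functions $\omega(\alpha_{t_1}(A_1)\cdots\alpha_{t_n}(A_n))$ have regular extensions to $\T_n$, and these extensions satisfy
\begin{equation}\label{eq:cyclic}
\omega\bigl(\alpha_{z_1}(A_1)\alpha_{z_2}(A_2)\cdots\alpha_{z_n}(A_n)\bigr)
=\omega\bigl(\alpha_{z_2}(A_2)\cdots\alpha_{z_n}(A_n)\alpha_{z_1+i\beta}(A_1)\bigr).
\end{equation}
\end{definition}

Complex times inside a state always refer to these extensions. Iterating \eqref{eq:cyclic} gives the usual KMS boundary conditions.

We shall repeatedly use that \emph{identities at real times persist at complex times}. To see this, note that a regular function is holomorphic along every analytic disc in $\T_n$, even one in the boundary: a convex combination with an interior point moves the disc inside, and one can pass to the limit. Given $z$ in the tube, apply this to $\zeta\mapsto\Re z+\zeta\Im z$, $0\le\Im\zeta\le1$. The difference of the two sides of the identity vanishes for real $\zeta$, hence at $\zeta=i$ by Schwarz reflection.

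In this section $\omega$ is a KMS state on $\A$ for the free dynamics, sequentially continuous in the kernels. Positivity of formal series can be lost in a limit, as $\delta^2-\lambda^2$ shows for $\delta\to0$. We therefore reduce it to linear conditions. Let $\mathcal J$ be the $*$-ideal of all $A\in\A$ with $\omega(XAY)=0$ for all $X,Y\in\A$.

\begin{proposition}\label{prop:pos}
Let $\rho=\omega+\sum_{k\ge1}\lambda^k\rho_k$, where the $\rho_k$ are Hermitian linear functionals on $\A$ which vanish on $\mathcal J$. Then $\rho$ is positive on $\A[[\lambda]]$.
\end{proposition}

\begin{proof}
If $\omega(A^*A)=0$, then $\omega(\alpha_t(Y)XA)=0$ for real $t$ by the Cauchy--Schwarz inequality. Continuing to $t=-i\beta$ and using \eqref{eq:cyclic} gives $A\in\mathcal J$.

Now $\rho(B^*B)$ does not change if we delete the coefficients of $B$ which lie in $\mathcal J$. After this either $B=0$, or $B=\lambda^kB_k+O(\lambda^{k+1})$ with $c=\omega(B_k^*B_k)>0$. In the second case $\rho(B^*B)=\lambda^{2k}(c+O(\lambda))$ has real coefficients, so it is the square of a real series.
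\end{proof}

Inside $\omega$ we interpret $U(z,z')$ by inserting the series \eqref{eq:dyson}. Following Araki, put
\[
Z=\omega(U(0,i\beta))=1+O(\lambda),\qquad \omega^h(B)=Z^{-1}\omega(B\,U(0,i\beta)).
\]
For $B_1,\dots,B_n\in\A[[\lambda]]$ and $z\in\T_n$ define
\begin{equation}\label{eq:G}
G_{B_1,\dots,B_n}(z)=\omega\bigl(\alpha_{z_1}(B_1)U(z_1,z_2)\,\alpha_{z_2}(B_2)U(z_2,z_3)\cdots\alpha_{z_n}(B_n)U(z_n,z_1+i\beta)\bigr).
\end{equation}

\begin{proposition}\label{prop:finite}
The functional $\omega^h$ satisfies the hypotheses of Proposition~\ref{prop:pos}. It is a KMS state for $\tau^h$, and its extended correlation functions are $Z^{-1}G_{B_1,\dots,B_n}$. In particular $G_{1,\dots,1}=Z$.
\end{proposition}

\begin{proof}
Term by term, $G$ inherits from $\omega$ regularity, invariance under a common translation of the times, and the cyclic symmetry \eqref{eq:cyclic}. For the last property, move $\alpha_{z_1}(B_1)U(z_1,z_2)$ to the right end.

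For $n\ge2$ an entry $B_j=1$ can be dropped. If $j\ge2$, regard the endpoint $z_1+i\beta$ as an independent variable and continue the identity $U(r,s)U(s,t)=U(r,t)$ from real times. The case $j=1$ follows by cyclicity. For real $t_1,\dots,t_n$ and $w$ we have
\[
U(0,t_1)\alpha_{t_1}(B_1)U(t_1,t_2)\cdots\alpha_{t_n}(B_n)U(t_n,w)=\tau^h_{t_1}(B_1)\cdots\tau^h_{t_n}(B_n)\,U(0,w).
\]
Applying $\omega$ and continuing to $w=i\beta$ gives
\[
G_{B_1,\dots,B_n}(t)=G_{1,B_1,\dots,B_n}(0,t)=Z\,\omega^h\bigl(\tau^h_{t_1}(B_1)\cdots\tau^h_{t_n}(B_n)\bigr).
\]
This proves the KMS condition and, for $n=1$, invariance.

If $A\in\mathcal J$, then $\omega(AU(0,w))$ vanishes for real $w$, so $\omega^h(A)=0$. Finally, the identity $\overline{\omega(BU(0,w))}=\omega(U(\bar w,0)B^*)$ holds for real $w$ and hence for $w=i\beta$. There its right side equals $\omega(B^*U(0,i\beta))$ by \eqref{eq:cyclic}. Thus $Z$ is real and $\omega^h$ is Hermitian.
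\end{proof}

\subsection{Infinite volume}

We write $h\to1$ for any uniformly bounded sequence of cutoff functions which eventually equal $1$ on every ball. This includes all van Hove sequences.

The connected functions $\omega^c$ are defined by
\[
\omega(A_1\cdots A_n)=\sum_\pi\prod_{Q\in\pi}\omega^c\Bigl(\bigotimes_{j\in Q}A_j\Bigr),
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ and each block keeps its order. Put $\theta(z)=\max_{i,j}|\Re(z_i-z_j)|$ and $x_+=\max(x,0)$.

\begin{theorem}\label{thm:limit}
Suppose that for all $A_1,\dots,A_n\in\A$ the connected functions are continuous on $\T_n\times\RR^{3n}$ and satisfy, for all $i,j$,
\begin{equation}\label{eq:hyp}
\bigl|\omega^c\bigl(\alpha_{z_1,\vec x_1}(A_1)\otimes\dots\otimes\alpha_{z_n,\vec x_n}(A_n)\bigr)\bigr|\le C\,e^{-m(|\vec x_i-\vec x_j|-n\theta(z))_+}.
\end{equation}
Then, as $h\to1$, the states $\omega^h$ converge on $\A[[\lambda]]$ to the state
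\begin{equation}\label{eq:state}
\omega^1(B)=\sum_{k\ge0}(-1)^k\!\!\int\limits_{0\le u_1\le\dots\le u_k\le\beta}\!\!\!d^ku\int d^{3k}\vec x\;
\omega^c\bigl(B\otimes\alpha_{iu_1,\vec x_1}(R)\otimes\dots\otimes\alpha_{iu_k,\vec x_k}(R)\bigr).
\end{equation}
The state $\omega^1\circ\gamma$ has a unique $\alpha^I$-invariant extension $\omega^I$ to $\A_I$. This extension is a KMS state, and its correlation functions are polynomially bounded on $\T_n$.
\end{theorem}

\begin{proof}
Let $w:[0,n]\to\CC$ be the polygon with corners $w(j-1)=z_j$ and $w(n)=z_1+i\beta$. By \eqref{eq:K} and \eqref{eq:dyson},
\[
G_{B_1,\dots,B_n}(z)=\sum_{k\ge0}\frac{i^k}{k!}\int\prod_{a=1}^k w'(\sigma_a)\,d\sigma_a\,h(\vec x_a)\,d^3\vec x_a\;
\omega\Bigl(\mathrm P\prod_{j=1}^n\alpha_{z_j}(B_j)\prod_{a=1}^k\alpha_{w(\sigma_a),\vec x_a}(R)\Bigr),
\]
where $\mathrm P$ orders the factors from left to right by increasing parameter. Since $R=O(\lambda)$, finitely many $k$ contribute to each order.

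Expand the integrand into connected functions. Call a partition \emph{linked} if each block contains some $B_j$, and let $L$ be the series obtained by keeping only linked partitions. A general partition consists of a choice of $k'$ factors $R$, a linked partition of these and the $B_j$, and an arbitrary partition of the remaining $k-k'$ factors. Since $\binom{k}{k'}/k!=1/(k'!\,(k-k')!)$, the series factorizes:
\[
G_{B_1,\dots,B_n}=L\cdot G_{1,\dots,1}=LZ .
\]
So $L$ is the correlation function of $\omega^h$. This is the usual linked cluster argument.

In a linked partition, the factor $R$ with the largest $|\vec x_a|$ shares its block with some $B_j$, whose spatial position is $\vec 0$. By \eqref{eq:hyp}, the product of the connected functions is bounded by
\[
C\exp\Bigl(-m\bigl(\max_a|\vec x_a|-(n+k)\theta(z)\bigr)_+\Bigr).
\]
The integral of this over $\RR^{3k}$ is $O((1+\theta)^{3k})$, and $|w'|\le\theta+\beta$. Hence $L$ converges locally uniformly on $\T_n$ as $h\to1$. The limit $F$ is given by the same series with $h=1$. It is polynomially bounded, regular, cyclic and invariant under common time translations. For $n=1$ and $z_1=0$ we obtain \eqref{eq:state}. The hypotheses of Proposition~\ref{prop:pos} pass to the limit, so $\omega^1$ is a state.

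Now let $B_j=\gamma(A_j)$ with $A_j\in\A_I^+$. Propositions~\ref{prop:dyn} and~\ref{prop:finite} give
\begin{equation}\label{eq:real}
F(t_1,\dots,t_n)=\omega^1\circ\gamma\bigl(\alpha^I_{t_1}(A_1)\cdots\alpha^I_{t_n}(A_n)\bigr),\qquad t_1,\dots,t_n\ge0 .
\end{equation}
For $n=1$ this says that $\omega^1\circ\gamma$ is invariant under $\alpha^I_t$, $t\ge0$. Every $A\in\A_I$ satisfies $\alpha^I_t(A)\in\A^+_I$ for large $t$, so $\omega^I(A)=\omega^1\circ\gamma(\alpha^I_t(A))$ defines the unique invariant extension, and this is a state. By translation invariance, \eqref{eq:real} holds with $\omega^I$ for all real times. A common translation moves any finite set of observables into $\A_I^+$. Hence $\omega^I$ satisfies Definition~\ref{def:kms}.
\end{proof}

If one assumes only that the integrals in \eqref{eq:state} converge absolutely, as in \cite[Theorem~3]{FL}, the case $n=1$ of this proof still gives convergence and positivity. The bound at nonzero real times is used to carry the KMS condition to the limit. For the massive field it comes out of the same estimate, to which we now turn.

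\section{Decay of correlations of the massive field}

\subsection{A bound on oriented graphs}

The free thermal state $\omega_\beta$ is the quasi-free state with
\[
\omega_\beta(\phi(x)\phi(y))=\int d\mu(\vec p)\,\bigl(e^{ip(y-x)}+e^{-\beta E}e^{ip(x-y)}\bigr),\qquad
d\mu(\vec p)=\frac{d^3\vec p}{(2\pi)^3\,2E\,(1-e^{-\beta E})},
\]
where $p=(E,\vec p)$ and $E=\sqrt{\vec p^2+m^2}$. Subtracting the vacuum two-point function gives
\[
\omega_\beta(\wick{\phi(x)\phi(y)})=\int d\mu(\vec p)\,e^{-\beta E}\bigl(e^{ip(y-x)}+e^{ip(x-y)}\bigr).
\]
In both formulas we regard the two terms as the two orientations of a line.

Let $A_1,\dots,A_n$ be monomials \eqref{eq:monomial}, and view $A_j$ as a vertex with $\nu_j$ legs and kernel $T_j$. A \emph{graph} $\Gamma$ is a pairing of all legs with an orientation of each pair. For a line $l$ from vertex $s$ to vertex $r$ put
\[
\vec\xi_l=\vec x_r-\vec x_s,\qquad
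\zeta_l=\begin{cases}z_r-z_s,& s<r,\\ z_r-z_s+i\beta,& s\ge r.\end{cases}
\]
For smooth kernels and real times, Wick's theorem reads
\begin{equation}\label{eq:wick}
\omega_\beta\Bigl(\prod_{j=1}^n\alpha_{z_j,\vec x_j}(A_j)\Bigr)=\sum_\Gamma F_\Gamma,\qquad
F_\Gamma=\int\prod_l d\mu(\vec p_l)\,e^{i(E_l\zeta_l-\vec p_l\cdot\vec\xi_l)}\prod_{j=1}^n\hat T_j .
\end{equation}
Here $\hat T(k)=\int T(x)e^{i\sum_a k_ax_a}d^{4\nu}x$. The argument of a leg is $p_l$ if the line $l$ ends there, and $-p_l$ if it starts there.

For a general kernel, $\hat T$ is entire. When $\Im k$ stays in a fixed bounded set, it obeys the standard bounds (Appendix~\ref{app:kernel})
\begin{equation}\label{eq:kernel}
\begin{aligned}
|\hat T(k)|&\le C(1+|\Re k|)^M&&\text{for some }M,\\
|\hat T(k)|&\le C_{N,\delta}(1+|\Re k|)^{-N}&&\text{for all }N,\delta>0,\text{ if }\ \Bigl|\sum_a\Re k_a^0\Bigr|\ge\delta|\Re k|.
\end{aligned}
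\end{equation}

\begin{proposition}\label{prop:graph}
Let $0<\beta_0\le\beta<\infty$. For kernels as in \eqref{eq:monomial}, the integrand of $F_\Gamma$ has an integrable majorant which is independent of $\beta$ and of $(z,\vec x)\in\T_n\times\RR^{3n}$. Moreover,
\begin{equation}\label{eq:graph}
|F_\Gamma|\le C\prod_l\exp\Bigl(-m\sqrt{(|\vec\xi_l|-|\Re\zeta_l|)_+^2+(\Im\zeta_l)^2}\Bigr),
\end{equation}
where $C$ depends only on the kernels, $m$ and $\beta_0$.
\end{proposition}

\begin{proof}
We estimate the integrand at the complex momenta $\vec p_l-i\vec a_l$, with $\vec p_l,\vec a_l$ real and $|\vec a_l|<m$. All constants will be independent of the $\vec a_l$. Put $\kappa_l=\sqrt{m^2-\vec a_l^2}$, and write $E_l=v_l+i\eta_l$ for the principal root. Then $v_l^2-\eta_l^2=\vec p_l^2+\kappa_l^2$ and $v_l\eta_l=-\vec p_l\cdot\vec a_l$, so
\[
v_l\ge\max(|\vec p_l|,\kappa_l)>0,\qquad |\eta_l|\le|\vec a_l| .
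\]
Thus the integrand is holomorphic in this tube, and \eqref{eq:kernel} applies. Since $(1-e^{-x})^{-1}\le1+x^{-1}$ for $x>0$, its modulus is at most
\begin{equation}\label{eq:integrand}
C\,X\prod_l(v_l^{-1}+v_l^{-2})\,e^{-\vec a_l\cdot\vec\xi_l+|\vec a_l||\Re\zeta_l|-\kappa_l\Im\zeta_l},
\qquad X=e^{-\sum_l(v_l-\kappa_l)\Im\zeta_l}\prod_j|\hat T_j| .
\end{equation}
With $v=\max_lv_l$, we claim that
\begin{equation}\label{eq:claim}
X\le C_N(1+v)^{-N}\qquad\text{for every }N .
\end{equation}

Place vertex $j$ at $u_j=\Im z_j$ on the circle $\RR/\beta\mathbb Z$, and put $u_{n+1}=u_1+\beta$. Arc $j$ is the interval $[u_j,u_{j+1}]$, which may have length zero. A line from $s$ to $r$ runs through the arcs $s,s+1,\dots,r-1$, counted modulo $n$, and through all arcs if $s=r$. Their total length is $\Im\zeta_l$. Define the flux $\Phi_j\ge0$ as the sum of $v_l-\kappa_l$ over the lines through arc $j$. Then
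\[
\sum_l(v_l-\kappa_l)\Im\zeta_l=\sum_j(u_{j+1}-u_j)\Phi_j\ge\beta_0\min_j\Phi_j\ge0 .
\]
Let $q_j$ be the sum of the $v_l$ entering vertex $j$ minus the sum of those leaving it. This is the real part of the total energy in the argument of $\hat T_j$. The flux changes at vertex $j$ by at most $|q_j|+m\nu_j$. It is at least $v-m$ on some arc, since every line runs through at least one arc. Hence
\[
\min_j\Phi_j\ge v-\sum_j|q_j|-m\Bigl(1+\sum_j\nu_j\Bigr).
\]
If $\sum_j|q_j|\le v/2$, the exponential in $X$ is at most $Ce^{-\beta_0v/2}$. Otherwise $|q_j|\ge v/(2n)$ for some $j$. The argument $k$ of this $\hat T_j$ satisfies $|q_j|/\sqrt{\nu_j}\le|\Re k|\le\sqrt{2\nu_j}\,v$, so $\hat T_j$ decreases rapidly in $v$ by \eqref{eq:kernel}. In both cases the other factors grow at most polynomially in $v$. This proves \eqref{eq:claim}.

For $\vec a_l=0$, \eqref{eq:integrand} and \eqref{eq:claim} give the asserted majorant. They also give rapid decrease, uniformly on every smaller closed tube. By Cauchy's theorem we may therefore compute $F_\Gamma$ at any fixed $\vec a_l$. As $v_l\ge|\vec p_l|$ and $|\vec p|^{-2}$ is locally integrable on $\RR^3$, integration yields
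\[
|F_\Gamma|\le C\prod_l e^{-\vec a_l\cdot\vec\xi_l+|\vec a_l||\Re\zeta_l|-\kappa_l\Im\zeta_l}.
\]
Take $\vec a_l$ in the direction of $\vec\xi_l$. The infimum over the quarter circle $|\vec a_l|^2+\kappa_l^2=m^2$ is \eqref{eq:graph}.
\end{proof}

\subsection{Positive temperature}

Let $d_\beta(u)$ denote the distance from $u\in\RR$ to $\beta\mathbb Z$.

\begin{theorem}\label{thm:cluster}
The state $\omega_\beta$ is a KMS state on $\A$. Its connected functions are continuous on $\T_n\times\RR^{3n}$, and for all $i,j$
\begin{multline}\label{eq:cluster}
\bigl|\omega_\beta^c\bigl(\alpha_{z_1,\vec x_1}(A_1)\otimes\dots\otimes\alpha_{z_n,\vec x_n}(A_n)\bigr)\bigr|\\
\le C\exp\Bigl(-m\sqrt{(|\vec x_i-\vec x_j|-n\theta(z))_+^2+d_\beta(\Im z_i-\Im z_j)^2}\Bigr),
\end{multline}
with $C$ independent of $\beta\ge\beta_0$. As $\beta\to\infty$, they converge locally uniformly to the connected functions of the vacuum.
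\end{theorem}

\begin{proof}
By linearity we may take monomials. Convolving the kernels with a nonnegative mollifier multiplies the $\hat T_j$ by functions of modulus at most $1$ which tend to $1$. So \eqref{eq:wick} holds at real times for all kernels, by continuity and dominated convergence. The majorant also shows that each $F_\Gamma$ is continuous in $(z,\vec x)$ and regular in $z$. Moving the first vertex to the end and adding $i\beta$ to its time changes no $\zeta_l$. This proves \eqref{eq:cyclic}.

Each $F_\Gamma$ is a product over the connected components of $\Gamma$, so $\omega_\beta^c$ is the finite sum over connected graphs. In such a graph, $i$ and $j$ are joined by a path of fewer than $n$ lines. Along this path
\[
\sum_l(|\vec\xi_l|-|\Re\zeta_l|)_+\ge(|\vec x_i-\vec x_j|-n\theta)_+,\qquad
\sum_l\Im\zeta_l\ge d_\beta(\Im z_i-\Im z_j).
\]
Now \eqref{eq:cluster} follows from \eqref{eq:graph} and the triangle inequality in $\RR^2$.

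As $\beta\to\infty$, every graph containing a line with $s\ge r$ tends to zero locally uniformly, by \eqref{eq:graph}. The remaining graphs are those of the vacuum, up to the factors $(1-e^{-\beta E_l})^{-1}=1+O(e^{-\beta m})$ in the integrand.
\end{proof}

Take $n+1$ factors, placed at the origin and at $(iu_j,\vec x_j)$, $j=1,\dots,n$. Then $\theta=0$, and \eqref{eq:cluster} gives the bound
\[
C\,e^{-m\max_j|\vec x_j|}\le C\exp\Bigl(-\frac m{\sqrt n}\Bigl(\sum_j|\vec x_j|^2\Bigr)^{1/2}\Bigr),
\]
uniformly for $0\le u_1\le\dots\le u_n\le\beta$. This is Theorem~4 of \cite{FL}. For $\beta\to\infty$, \eqref{eq:cluster} gives the same bound with $u_j^2+|\vec x_j|^2$ in place of $|\vec x_j|^2$, which is their vacuum estimate.

We can now state the main result.

\begin{theorem}[Fredenhagen--Lindner]\label{thm:main}
Let $m>0$, $0<\beta<\infty$, and let $\mathcal H_I$ be any polynomial interaction. Along every van Hove sequence, the states $\omega_\beta^h$ converge order by order to the state $\omega^1_\beta$ given by \eqref{eq:state}. The state $\omega_\beta^1\circ\gamma$ extends to a KMS state $\omega^I_\beta$ of $(\A_I,\alpha^I)$ with polynomially bounded correlation functions. It is invariant under spacetime translations. It is also invariant under rotations if $\mathcal H_I$ is a scalar and the time-ordered products are rotation covariant.
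\end{theorem}

\begin{proof}
Theorem~\ref{thm:cluster} verifies the hypotheses of Theorem~\ref{thm:limit}. Spatial translations commute with $\gamma$ and with the dynamics, and they preserve $\omega_\beta$. In \eqref{eq:state} they are absorbed by a change of the variables $\vec x_a$. The same argument applies to rotations, which fix $R$ under the stated assumption.
\end{proof}

The switching function of \cite{FL} differs from ours only for $x^0>\epsilon$. By \eqref{eq:causal} it gives the same $R$, and the same $\gamma$ on the time slice $|x^0|<\epsilon$ on which their state is defined. So $\omega^I_\beta$ is the state of \cite[Section~5.2]{FL}.

\subsection{Zero temperature}

The uniformity in $\beta$ also gives the ground state.

\begin{proposition}
As $\beta\to\infty$, the states $\omega^I_\beta$ converge to a translation invariant state $\omega^I_\infty$. For $A_1,A_2\in\A_I$, the function $t\mapsto\omega^I_\infty(A_1\alpha^I_t(A_2))$ has a continuous, polynomially bounded extension to $\Im z\ge0$ which is holomorphic in the interior. Thus $\omega^I_\infty$ is a ground state.
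\end{proposition}

\begin{proof}
Let $B_1,B_2\in\A[[\lambda]]$ and $0\le2\Im z<\beta$. Consider the linked series of Theorem~\ref{thm:limit} with $h=1$, for the entries $(B_1,B_2,1)$ at the times $(0,z,i\Im z)$. Connected functions are cyclic, since the $F_\Gamma$ are. In each block we may therefore move the factors $R$ on $[i\beta/2,i\beta]$ to the front. The polygon becomes
\[
-i\beta/2\ \to\ 0\ \to\ z\ \to\ i\Im z\ \to\ i\beta/2 .
\]
For $k$ factors $R$ at $(w_a,\vec x_a)$, let $D=\max_a\max(|\vec x_a|,|\Im w_a|)$. Each of these factors shares a block with one of the three entries, and $d_\beta(\Im w_a)=|\Im w_a|$. By \eqref{eq:cluster} the integrand is at most $C\exp(-m(D-(k+3)|z|)_+)$, independently of $\beta\ge\beta_0$. This majorant has integral $O((1+|z|)^{4k})$, and the integrands converge locally uniformly. Hence the series converges as $\beta\to\infty$, locally uniformly in $\Im z\ge0$, and the limit is polynomially bounded.

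For $B_2=1$ and $z=0$ this shows that $\omega^1_\beta$ converges. The limit is Hermitian, and its zeroth order is the vacuum. By the Reeh--Schlieder theorem \cite[Section~4-2]{SW}, a compactly localized operator which annihilates the vacuum is zero. So the vacuum is faithful on $\A$, and the last step in the proof of Proposition~\ref{prop:pos} gives positivity. The remaining assertions follow by translating $A_1,A_2$ into $\A_I^+$ and taking $B_j=\gamma(A_j)$.
\end{proof}

In the resulting formula the factors $R$ are integrated over the whole imaginary axis, as in \cite[Section~4.2]{Gal}. The formula displayed in \cite[Section~5.1]{FL} contains only the upper half.

\section{Conclusion}

The existence of perturbative equilibrium states for the massive scalar field rests on the single inequality \eqref{eq:graph}. The rest of the construction uses the Dyson series, the linked cluster argument and uniqueness of analytic continuation. Since the inequality holds on the closed tube of complex times, all KMS conditions pass directly to infinite volume.

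We have not discussed the independence of the state from $\chi$. It was left open in \cite{FL} and proved in \cite{DHP}, where massless fields are treated as well.

\appendix
\section{Fourier transforms of the kernels}\label{app:kernel}

We verify \eqref{eq:kernel}. For real $k$, the first bound holds for every distribution of compact support. The second follows from \cite[Proposition~8.1.3]{Hor}: the Fourier transform of such a distribution decreases rapidly on every closed cone that contains no covector of its wave front set.

For complex $k$, choose a test function $\psi$ equal to $1$ near $\supp T$. Up to a constant factor, $\hat T(k)$ equals
\[
\int\hat T(\Re k-p)\,\hat\varphi(p)\,d^{4\nu}p,\qquad \varphi(x)=\psi(x)e^{-\sum_a(\Im k_a)x_a}.
\]
For bounded $\Im k$, the functions $\hat\varphi$ range over a bounded set of Schwartz space. This gives the first bound. For the second, split the integral at $|p|=c|\Re k|$, with $c=c(\delta)>0$ small. In the inner part, $\Re k-p$ has length at least $|\Re k|/2$ and lies in the cone belonging to $\delta/2$, so $\hat T$ decreases rapidly. In the outer part, $\hat\varphi$ decreases rapidly.

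\section{Growth in real time}\label{app:growth}

Polynomial boundedness in Theorem~\ref{thm:main} cannot be improved to boundedness. The reason is the well-known secular growth under a change of mass, see for instance \cite{GPS}. For $\mathcal H_I=\frac12\wick{\phi^2}$, the interacting field $\phi_I$ is the free field of squared mass $m^2+\lambda$, expanded in $\lambda$. For real $f$,
\[
[\phi_I(f),\alpha^I_t(\phi_I(f))]=i\int\frac{d^3\vec p}{(2\pi)^3E}\,|\hat f(E,\vec p)|^2\sin(Et),\qquad E=\sqrt{\vec p^2+m^2+\lambda}.
\]
Two derivatives in $\lambda$ produce a factor $t^2$, while the stationary point $\vec p=0$ contributes $t^{-3/2}$. If $\hat f(m,\vec 0)\neq0$, the coefficient of $\lambda^2$ therefore oscillates with an amplitude of order $t^{1/2}$. The commutator is a multiple of the identity, so no state has two-point functions that are bounded in every order.

\end{document}
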